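\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\id{\mathrm{id}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Components of the space of lcs structures]{Symplectic covers and connected components \\ of the space of locally conformally symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the h-principle for locally conformally symplectic structures, which holds for existence, fails for uniqueness in every dimension $2n \ge 4$, even when the Lee class is free to vary. A single formal class can contain infinitely many homotopy classes. We also determine when two contact mapping tori can be deformed into each other through exact structures with proportional Lee classes.
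\end{abstract}

\maketitle

\section{Introduction}

Eliashberg and Murphy \cite{EM}, followed by Bertelson and Meigniez \cite{BM}, established an existence h-principle for locally conformally symplectic (lcs) structures. On a closed connected manifold, every nondegenerate $2$-form is homotopic to an lcs form with any prescribed nonzero Lee class. Their constructions use overtwisted contact structures and say nothing about uniqueness. The problem of developing a theory of tight lcs structures, as opposed to overtwisted ones, was raised in \cite{AIM}. Its most basic question is whether two formally homotopic lcs forms can always be joined by a path of lcs forms.

If the Lee class is kept fixed, a path of exact lcs forms comes from an isotopy, by the Moser theorem of Banyaga \cite{Ba} and of Bande and Kotschick \cite{BK}. But the Lee class is a continuous modulus, and a general path changes the isomorphism type of the structure. Moreover, holomorphic curves in an lcs manifold satisfy no energy bound \cite[Section 2.5]{CM}. To our knowledge, no invariant of arbitrary deformations was known beyond the formal data.

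We answer the question in the negative in all dimensions $2n \ge 4$. In the following statements, no condition is imposed on the Lee class along a homotopy.
\begin{itemize}
\item The product of $S^1$ with the Brieskorn sphere $\Sigma(2,3,7)$ carries infinitely many lcs forms that are formally homotopic but pairwise not homotopic. It also carries a formally trivial loop of lcs forms of infinite order (Proposition \ref{prop:dim4}).
\item For $n \ge 3$, the manifold $S^1 \times S^{2n-1}$ carries infinitely many formally homotopic lcs forms that are pairwise not homotopic, even up to diffeomorphism (Proposition \ref{prop:high}).
\item The standard lcs forms on $T^4$, on $S^1 \times S^{2n-1}$ for $n \ge 2$, and on the blow-ups of the latter at points, are not homotopic to their overtwisted counterparts (Propositions \ref{prop:T4} and \ref{prop:blowup}).
\end{itemize}

Let $X$ be a closed connected manifold of dimension $2n \ge 4$. For a closed $1$-form $\eta$, we write $d_\eta = d + \eta \wedge \cdot\,$; many authors use the opposite sign. A nondegenerate $2$-form $\omega$ is \emph{lcs} if $d_\eta \omega = 0$ for some closed $\eta$. This \emph{Lee form} $\eta$ is determined by $\omega$ and depends continuously on it. Its cohomology class is the \emph{Lee class}. Let $\LL(X)$ be the space of lcs forms, with the $C^\infty$-topology. Two lcs forms are \emph{homotopic} if they lie in the same path component of $\LL(X)$, and \emph{deformation equivalent} if this holds after pulling one of them back by a diffeomorphism. We call them \emph{formally homotopic} if they have the same Lee form and are homotopic through nondegenerate $2$-forms.

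An \emph{exact pair} is a pair $(\eta,\lambda)$ of $1$-forms such that $\eta$ is closed and $d_\eta \lambda$ is nondegenerate. Its Lee class is nonzero by Stokes' theorem. The space $\EE(X)$ of exact pairs is open in a Fr\'echet space, so that paths and homotopies in $\EE(X)$ can be smoothed. A contact form $\alpha$ on $M$ gives the exact pair $(d\theta,\alpha)$ on $S^1 \times M$, where $\theta \in S^1 = \RR/\ZZ$, and the lcs form
$$
\omega_\alpha = d\theta \wedge \alpha + d\alpha .
$$
If $\alpha$ and $\alpha'$ are joined by a path $(\alpha_t,\sigma_t)$ of almost contact structures, meaning that $\alpha_t \wedge \sigma_t^{n-1}$ is a volume form, then $d\theta \wedge \alpha_t + \sigma_t$ is a formal homotopy from $\omega_\alpha$ to $\omega_{\alpha'}$. All contact manifolds will be closed, connected and cooriented.

We will work on a cover of $X$ where the forms become symplectic. For exact deformations, this cover does not change, and its deck transformations change only by an isotopy. For other deformations, we construct a symplectic cobordism instead. Rigidity results of a different kind, about Lagrangians and Hamiltonian diffeomorphisms of a fixed lcs manifold, were obtained by Chantraine and Murphy \cite{CM} and by Bertelson, Chakravarthy and Sandon \cite{BCS}.

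\section{Stability of the symplectic cover} \label{sec:cover}

In this section, we study paths of exact pairs. We use the same letter for a tensor on $X$ and for its lift to a cover. If $\eta = df$ on the cover, then $e^f \lambda$ is a primitive of the symplectic form $e^f d_\eta \lambda$.

\begin{lemma} \label{lem:moser}
Let $(\eta_t,\lambda_t)$, $t \in [0,1]$, be a smooth path in $\EE(X)$. Let $\widehat X$ be a connected cover of $X$ on which $\eta_t = df_t$ for a smooth family of functions $f_t$, and set $\Lambda_t = e^{f_t}\lambda_t$. Then there is an isotopy $\Psi_t$ of $\widehat X$, with $\Psi_0 = \id$, such that $\Psi_t^*\Lambda_t - \Lambda_0$ is exact. It depends smoothly on additional parameters, and it is constant if $f_t$ and $\lambda_t$ are.
\end{lemma}

\begin{proof}
Let $\omega_t = d_{\eta_t}\lambda_t$, and define $V_t$ by $\imath(V_t) d\Lambda_t = -\dot\Lambda_t$. We have $d\Lambda_t = e^{f_t}\omega_t$ and $\dot \Lambda_t = e^{f_t}(\dot f_t \lambda_t + \dot\lambda_t)$. The exponentials cancel, so that
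$$
V_t = - \dot f_t Z_t - U_t , \qquad \textrm{where} \quad \imath(Z_t)\omega_t = \lambda_t, \quad \imath(U_t)\omega_t = \dot\lambda_t .
$$
Lift a Riemannian metric from $X$ to $\widehat X$ and fix $x_0 \in \widehat X$. The tensors $Z_t$, $U_t$ and $d\dot f_t = \dot\eta_t$ come from the compact manifold $X$, so they are uniformly bounded. Hence
$$
\| V_t(x) \| \le C \big( 1 + \mathrm{dist}(x_0,x) \big) .
$$
By Gronwall's lemma, every trajectory of $V_t$ remains bounded, both forward and backward in time. Since the metric is complete, $V_t$ generates an isotopy $\Psi_t$ for $t \in [0,1]$. Cartan's formula gives $\frac{d}{dt}\Psi_t^*\Lambda_t = d\big(\Psi_t^*(\Lambda_t(V_t))\big)$. The last assertions follow from the formula for $V_t$.
\end{proof}

When $\eta_t$ is constant, this is the argument of \cite{Ba,BK}. Growth conditions that make a Moser flow complete were used, in another setting, in \cite{CPT}.

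On some manifolds, it is enough to consider exact pairs. Let $\LL^*(X) \subset \LL(X)$ be the open set of forms with nonzero Lee class.

\begin{lemma} \label{lem:exact}
Let $X = S^1 \times M$ with $b_1(M) = 0$, or let $X = T^4$. Then the map $\EE(X) \to \LL^*(X)$, $(\eta,\lambda) \mapsto d_\eta\lambda$, is a homotopy equivalence. In the first case, $\LL^*(X) = \LL(X)$. In the second case, $\LL^*(X)$ is a union of components of $\LL(X)$.
\end{lemma}

\begin{proof}
Write the Lee form of $\omega \in \LL(X)$ as $\eta = \bar\eta + du$. Here $u$ has mean zero, and $\bar\eta$ is a constant multiple of $d\theta$ in the first case and a form with constant coefficients in the second. Then $\bar\omega = e^u\omega$ has Lee form $\bar\eta$.

Assume that $\bar\eta \neq 0$. Let $v$ be the multiple of the vector field dual to $\bar\eta$, for the flat metric of $S^1$ or of $T^4$, such that $\bar\eta(v) = 1$. Its flow $\rho_s$ consists of translations. It commutes with $d_{\bar\eta}$, and $d_{\bar\eta}\, \imath(v)\bar\omega = L_v\bar\omega + \bar\omega$. Therefore, the form
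$$
\lambda = e^{-u} \int_{-\infty}^0 e^s \rho_s^*\big(\imath(v)\bar\omega\big)\, ds
$$
satisfies $d_\eta\lambda = \omega$. It depends continuously on $\omega$. Thus our map has a continuous section. Since its fibers are convex, it is a homotopy equivalence.

If $\bar\eta = 0$, then $\bar\omega$ is symplectic. This is impossible in the first case, because $H^2(X;\RR)$ is pulled back from $M$. In the second case, suppose that such a form $\omega$ is the limit of a sequence $\omega_j \in \LL^*(T^4)$. After passing to a subsequence, $\bar\eta_j/\|\bar\eta_j\|$ converges to a constant form $\nu \neq 0$. The forms $\bar\eta_j \wedge \bar\omega_j = -d\bar\omega_j$ are exact, so $\nu \wedge \bar\omega$ is exact as well. But $[\bar\omega]$ is represented by a constant nondegenerate form, so that $[\nu] \cup [\bar\omega] \neq 0$. This contradiction shows that $\LL^*(T^4)$ is closed.
\end{proof}

Our main examples are contact mapping tori, for which we refer to \cite{VO}. Let $SM = \RR \times M$ be the symplectization of $(M,\ker\alpha)$, with the form $\Lambda = e^r\alpha$, and let $\tau_c$ be the translation by $c$ in the variable $r$. A coorientation preserving contactomorphism $\phi$ lifts to a diffeomorphism $\hat\phi$ of $SM$ that preserves $\Lambda$. Choose $c$ large enough for $T = \tau_c \hat\phi$ to increase $r$ at every point. Then $X_\phi = SM/T$ is diffeomorphic to the mapping torus of $\phi$. If $f \circ T = f + c$, the pair $(df, e^{-f}\Lambda)$ descends to an exact pair on $X_\phi$. For $\phi = \id$, $c = 1$ and $f = r$, we recover $(d\theta,\alpha)$.

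A diffeomorphism $g : SM \to SM'$ is a \emph{homothety} of ratio $\kappa > 0$ if $g^*\Lambda' - \kappa\Lambda$ is exact. It is an \emph{exact symplectomorphism} if $\kappa = 1$. A homothety sends the negative end to the negative end, because this is the only end of finite volume. Hamiltonian isotopies are not required to have compact support. By Cartan's formula, a smooth path of exact symplectomorphisms of $SM$ is the same thing as a Hamiltonian isotopy starting at an exact symplectomorphism.

\begin{proposition} \label{prop:tori}
Let $\phi$ and $\phi'$ be coorientation preserving contactomorphisms of $(M,\xi)$ and $(M',\xi')$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] After pull-back by a diffeomorphism $X_\phi \to X_{\phi'}$, the two exact pairs are joined by a path of exact pairs with proportional Lee classes.
\item[(ii)] There is an exact symplectomorphism $G : SM \to SM'$ such that $G^{-1}\hat\phi' G$ is Hamiltonian isotopic to $\hat\phi$.
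\end{enumerate}
The Lee classes are automatically proportional if $b_1(X_\phi) = 1$.
\end{proposition}

\begin{proof}
Assume (i), and let $(\eta_t,\lambda_t)$ be a smooth path as in the statement. The classes $[\eta_t]$ do not vanish, so they are positive multiples of $[\eta_0]$. Their common kernel in $\pi_1(X_\phi)$ corresponds to the cover $SM$. Hence the diffeomorphism lifts to $F : SM \to SM'$. We can choose the primitives $f_t$ so that $\Lambda_0 = \Lambda$ and $\Lambda_1 = F^*\Lambda'$. We have $T^*\Lambda_t = \kappa_t\Lambda_t$ with $\kappa_t > 1$. In particular, the generator $FTF^{-1}$ of the deck group of $SM'$ is $T' = \tau_{c'}\hat\phi'$ and not its inverse.

Let $\Psi_t$ be given by Lemma \ref{lem:moser}. Then $G = F\Psi_1$ is an exact symplectomorphism, and $\Psi_t^{-1} T \Psi_t$ is a path of homotheties from $\tau_c\hat\phi$ to $G^{-1}\tau_{c'}\hat\phi' G$. Letting $c$ and $c'$ decrease to $0$, we extend it to a path $g_t$ of homotheties from $\hat\phi$ to $G^{-1}\hat\phi' G$. If $e^{a_t}$ is the ratio of $g_t$, then $\tau_{-a_t} g_t$ is a path of exact symplectomorphisms with the same endpoints. This proves (ii).

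For the converse, let $Y = \{ 0 \} \times M$. Call a homothety $g$ of $SM$ \emph{admissible} if $g(Y) \subset \{ r > 0 \}$. In this case, $g$ maps $\{ r \ge 0 \}$ into $\{ r > 0 \}$. The hypersurfaces $Y$ and $g(Y)$ bound a compact domain $C_g$, and gluing its boundary components by $g$ gives a closed manifold $X_g$. Write $g^*\Lambda = \kappa\Lambda + dh$, and choose functions $f$ and $u$ on $SM$ such that
\begin{equation} \label{eq:glue}
f \circ g = f + \log\kappa \quad \textrm{and} \quad g^*(\Lambda + du) = \kappa(\Lambda + du) \qquad \textrm{near } Y .
\end{equation}
For example, take $f = u = 0$ near $Y$, and $f = \log\kappa$, $u = -h \circ g^{-1}$ near $g(Y)$. Then $(df, e^{-f}(\Lambda + du))$ descends to an exact pair on $X_g$. Its Lee class is $\log \kappa$ times the class dual to $Y$.

The solutions $(f,u)$ of (\ref{eq:glue}) form a convex set, and they can be chosen smoothly along a smooth path $g_t$ of admissible homotheties. The manifolds $X_{g_t}$ form a bundle over $[0,1]$. Trivializing it, we see that $X_{g_0}$ and $X_{g_1}$ are related as in (i). In particular, the choices of $c$ and $f$ in the definition of a contact mapping torus are irrelevant.

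Now assume (ii). The homothety $g_0 = T$ is admissible, and $X_{g_0} = X_\phi$. If $c'$ is large enough, $g_1 = G^{-1}T'G$ is admissible too. Every orbit of $g_1$ runs from the negative end to the positive end, so $C_{g_1}$ is a fundamental domain for $g_1$. Taking $\Lambda + du = G^*\Lambda'$, we see that $G$ identifies $X_{g_1}$ with $X_{\phi'}$, together with their exact pairs. By (ii), $g_0$ and $g_1$ are joined by a path $g_t$ of homotheties. Admissibility is an open condition, and it is preserved by left composition with $\tau_\ell$ for $\ell \ge 0$. Therefore, $\tau_{\ell(t)} g_t$ is admissible for all $t$, for a suitable function $\ell \ge 0$ vanishing at $t = 0$ and $t = 1$. This proves (i).
\end{proof}

\begin{remark}
One cannot require $G$ to come from a contactomorphism. Indeed, Courte \cite{Co} found contact manifolds that are not diffeomorphic but have exact symplectomorphic symplectizations.
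\end{remark}

\section{Connected components of the space of lcs forms}

We begin in dimension $4$, with forms that all have the same symplectic cover and that differ by their monodromy.

Let $\Gamma \subset PSL(2,\RR)$ be the triangle group $(2,3,7)$. It acts freely on the unit cotangent bundle of the hyperbolic plane, and the quotient $M$ is the homology sphere $\Sigma(2,3,7)$, see \cite{Mi}. Let $\alpha$ be the Liouville form on $M$ and let $R_s$ be the rotation of the fibers by the angle $2\pi s$. Set $\beta = R_{1/4}^*\alpha$, and let $\psi$ be the connection form. Then $(\alpha,\beta,\psi)$ is a coframe, with $d\alpha = \psi \wedge \beta$ and $d\beta = -\psi \wedge \alpha$. The forms
$$
\alpha_s = R_s^*\alpha = \cos(2\pi s)\, \alpha + \sin(2\pi s)\, \beta
$$
define a loop of contact structures. On the unit cotangent bundle of a closed hyperbolic surface, Bourgeois \cite[Proposition 4]{Bo} showed that this loop has infinite order, by counting holomorphic cylinders. We need a version of his argument for Hamiltonian isotopies of the symplectization.

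\begin{lemma} \label{lem:deck}
Let $\Sigma$ be a closed oriented hyperbolic surface. Let $N \to ST^*\Sigma$ be a cyclic cover of degree $m$, with the lifted contact form, and let $z$ generate its deck group. Suppose that the Reeb orbit over some simple closed geodesic lifts to $m$ disjoint closed orbits in $N$. If $\hat z^k$ is Hamiltonian isotopic to the identity of $SN$, then $m$ divides $k$.
\end{lemma}

The proof is given in the Appendix. Related results on deck transformations are due to Giroux and Massot \cite{GM} for contact isotopies, and to Massot and Niederkr\"uger \cite{MN} for symplectic pseudo-isotopies of other manifolds.

For $k \in \ZZ$, let $F_k(\theta,x) = (\theta, R_{k\theta}x)$ and $\omega_k = F_k^*\omega_\alpha$. Since $\alpha$ vanishes on the fibers, $\omega_k$ is the lcs form of the exact pair $(d\theta,\alpha_{k\theta})$ on $S^1 \times M$.

\begin{proposition} \label{prop:dim4}
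The lcs forms $\omega_k$, $k \in \ZZ$, on $S^1 \times \Sigma(2,3,7)$ are formally homotopic, but no two of them are homotopic. The loop $s \mapsto \omega_{\alpha_s}$ is contractible among nondegenerate $2$-forms, but it has infinite order in $\pi_1(\LL(S^1 \times \Sigma(2,3,7)),\omega_0)$.
\end{proposition}

\begin{proof}
Consider the $2$-forms
$$
A = d\theta \wedge \alpha + \psi \wedge \beta, \quad
B = d\theta \wedge \beta - \psi \wedge \alpha, \quad
C = d\theta \wedge \psi + \beta \wedge \alpha .
$$
Their squares are equal to the same volume form, and their mutual products vanish. Hence any combination of $A$, $B$ and $C$ is nondegenerate wherever it is nonzero. With $\beta_s = R_s^*\beta$, we have
\begin{eqnarray*}
\omega_{\alpha_s} &=& d\theta \wedge \alpha_s + \psi \wedge \beta_s \ = \ \cos(2\pi s) A + \sin(2\pi s) B , \\
\omega_k &=& d\theta \wedge \alpha_{k\theta} + (\psi + 2\pi k\, d\theta) \wedge \beta_{k\theta} .
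\end{eqnarray*}
The loop contracts linearly to $C$ through nondegenerate forms. The form $\omega_k$ remains nondegenerate when we scale the term $2\pi k\, d\theta$ down to zero, and the result can also be joined linearly to $C$. This proves the formal statements.

Fix $k \neq 0$ and an odd integer $m > |k|$. We construct a finite cover of $M$ to which Lemma \ref{lem:deck} applies. A torsion-free subgroup of finite index in $\Gamma$ defines a closed hyperbolic surface. Let $\Sigma$ be a connected $m$-fold cover of this surface. Then $ST^*\Sigma$ covers $M$, and the genus $g$ of $\Sigma$ is such that $g - 1$ is a positive multiple of $m$. The fiber generates a direct summand $\ZZ/(2g-2)$ of $H_1(ST^*\Sigma;\ZZ)$. Hence there is a morphism $H_1(ST^*\Sigma;\ZZ) \to \ZZ/m$ that sends the fiber to $1$. Let $N$ be the corresponding cover. The circle action lifts to a flow on $N$, still denoted by $R_s$, and $z = R_1$ generates the deck group.

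Choose a simple closed geodesic that bounds a subsurface of genus $(m+1)/2$ in $\Sigma$. This subsurface has Euler characteristic $-m$. By the Poincar\'e-Hopf theorem, the corresponding Reeb orbit is homologous to $\pm m$ times the fiber. It therefore lifts to $m$ disjoint closed orbits. By Lemma \ref{lem:deck}, $\hat z^k$ is not Hamiltonian isotopic to the identity.

Suppose that $\omega_0$ and $\omega_k$ are homotopic. By Lemma \ref{lem:exact}, there is a path in $\EE(S^1 \times M)$ from $(d\theta,\alpha)$ to $(d\theta,\alpha_{k\theta})$. Its lift to $S^1 \times N$ has proportional Lee classes. The diffeomorphism $(r,x) \mapsto (r,R_{kr}x)$ of $SN$ pulls $\alpha$ back to $\alpha_{kr}$ and conjugates $\tau_1$ to $\tau_1\hat z^k$. The ends of the lifted path are thus the contact mapping tori of $\id$ and of $z^k$. By Proposition \ref{prop:tori}, some conjugate $G^{-1}\hat z^k G$ is Hamiltonian isotopic to the identity. Then so is $\hat z^k$, a contradiction. Since $F_j^*\omega_k = \omega_{j+k}$, the forms $\omega_k$ are pairwise not homotopic.

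Suppose next that the $k$-th power of the loop is contractible in $\LL(S^1 \times M)$. By Lemma \ref{lem:exact}, there is a smooth family of exact pairs, indexed by $(s,t) \in [0,1]^2$, that equals $(d\theta,\alpha)$ for $t = 0$ and for $s \in \{ 0,1 \}$, and that equals $(d\theta,\alpha_{ks})$ for $t = 1$. Apply Lemma \ref{lem:moser} in the variable $t$ on the cover $SN$, using the primitives of the Lee forms that vanish at a fixed point of $\{ r = 0 \}$. We obtain diffeomorphisms $\Psi_{s,1}$ such that $\Psi_{s,1}^*(e^r\alpha_{ks}) - e^r\alpha$ is exact and $\Psi_{0,1} = \Psi_{1,1} = \id$. Then $(\id \times R_{ks}) \circ \Psi_{s,1}$ is a path of exact symplectomorphisms from $\id$ to $\hat z^k$. This is again a contradiction.
\end{proof}

In higher dimensions, we use the symplectomorphism type of the cover. We rely on the following two results, in which $n \ge 3$.
\begin{enumerate}
\item[(L)] (Lazarev \cite{La}) Suppose that $(M^{2n-1},\xi)$ has a Weinstein filling with $c_1 = 0$. Then there are contact structures $\xi_1, \xi_2, \ldots$ on $M$, homotopic to $\xi$ as almost contact structures, that have flexible Weinstein fillings $W_1, W_2, \ldots$ with $c_1 = 0$ and with pairwise nonisomorphic cohomology groups.
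\item[(Z)] (Zhou \cite[Corollary B]{Zh}) Suppose that $(M^{2n-1},\xi)$ has a flexible Weinstein filling $W$ with $c_1(W) = 0$. Let $W'$ be a Liouville filling such that $c_1(W') = 0$ and $\pi_1(M) \to \pi_1(W')$ is injective. Then $H^*(W';\ZZ) \cong H^*(W;\ZZ)$.
\end{enumerate}
Zhou's corollary applies here because $\partial W$ is asymptotically dynamically convex \cite{La} and the symplectic cohomology of a flexible domain vanishes.

\begin{proposition} \label{prop:high}
Let $n \ge 3$, and let $(M^{2n-1},\ker\alpha)$ be a contact manifold with $b_1(M) = 0$ that has a Weinstein filling with $c_1 = 0$, for example the standard sphere. Then $S^1 \times M$ carries infinitely many lcs forms that are formally homotopic to $\omega_\alpha$ and pairwise not deformation equivalent.
\end{proposition}

\begin{proof}
Let $\xi_j = \ker\alpha_j$ and $W_j$ be as in (L). The forms $\omega_{\alpha_j}$ are formally homotopic to $\omega_\alpha$. Suppose that $\omega_{\alpha_i}$ and $\omega_{\alpha_j}$ are deformation equivalent. By Lemma \ref{lem:exact} and Proposition \ref{prop:tori}, there is an exact symplectomorphism $G$ from the symplectization of $\xi_j$ to that of $\xi_i$. Write $G^*(e^r\alpha_i) = e^r\alpha_j + dh$.

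The symplectization of $\xi_i$ is the complement of the skeleton in the completion $\widehat W_i$. Since $G$ respects the ends, $W' = \widehat W_i \setminus G(\{ r > 0 \})$ is a compact domain, and it is a deformation retract of $\widehat W_i$. Subtract $d(\chi \cdot h \circ G^{-1})$ from the Liouville form, where $\chi$ is a bump function equal to $1$ near $\partial W'$. This turns $W'$ into a Liouville filling of $\xi_j$ with $c_1(W') = 0$.

The inclusion of $\partial W'$ in the symplectization of $\xi_i$ is a homotopy equivalence. Moreover, $\pi_1(M) \to \pi_1(W_i)$ is an isomorphism because $n \ge 3$. Hence $\pi_1(\partial W') \to \pi_1(W')$ is an isomorphism. By (Z), we get $H^*(W_j) \cong H^*(W') \cong H^*(W_i)$, so that $i = j$.
\end{proof}

When $b_1(X) > 1$, the direction of the Lee class can change along a deformation. Lemma \ref{lem:moser} still applies to the universal cover. We illustrate this on $T^4 = S^1 \times T^3$, with the contact forms
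$$
\zeta_m = \cos(2\pi m\varphi)\, dx + \sin(2\pi m\varphi)\, dy , \qquad m = 1, 2, \ldots
$$

\begin{proposition} \label{prop:T4}
Let $\zeta'$ be obtained from $\zeta_1$ by a full Lutz twist along a transverse knot contained in a ball. Then $\omega_{\zeta_1}$ and $\omega_{\zeta'}$ are formally homotopic but not deformation equivalent.
\end{proposition}

\begin{proof}
A full Lutz twist does not change the homotopy class of the plane field \cite[Chapter 4]{Ge}, so the two forms are formally homotopic.

On the universal cover, $e^r\zeta_1 = P\,dx + Q\,dy$ with $P + iQ = e^{r + 2\pi i\varphi}$. Up to an exact form, this is $-x\,dP - y\,dQ$. Since $(dP,dQ)$ is a coframe of the $(r,\varphi)$-plane, the cover is symplectomorphic to $T^*\RR^2$, that is, to the standard $\RR^4$. Suppose that the two lcs forms are deformation equivalent. By Lemmas \ref{lem:exact} and \ref{lem:moser}, the universal cover $(\RR \times \RR^3, d(e^r\zeta'))$ is then standard too.

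The Lutz tube lifts to $\RR^3$. It contains a domain $T^2 \times [0,1]$ on which we may assume that $\zeta' = h_1(u)\, d\vartheta_1 + h_2(u)\, d\vartheta_2$, where the vector $(h_1,h_2)$ makes a full turn around the origin. The tori $\{ r \} \times T^2 \times \{ u \}$ form a connected family of embedded Lagrangian tori in $\RR^4$. They have a common Maslov class $\mu \in H^1(T^2;\ZZ)$, while their action classes $e^r(h_1(u),h_2(u))$ take all nonzero values in $H^1(T^2;\RR)$.

By a theorem of Viterbo \cite{Vi}, every embedded Lagrangian torus in the standard $\RR^{2n}$ contains a loop with positive action and positive Maslov index. Hence $\mu \neq 0$. But then one of our tori has action class $-\mu$, which contradicts the same theorem.
\end{proof}

\begin{remark}
The proportionality of the Lee classes cannot be dropped from Proposition \ref{prop:tori}. On $T^4$, the pair $(a\,d\theta + b\,d\varphi, \zeta_1)$ is exact for all $a > 0$ and all $b$. We can thus deform the Lee form $d\theta$ into $m\,d\theta - d\varphi$. The infinite cyclic cover of the final pair has coordinates $r = m\theta - \varphi \in \RR$, $\varphi \in \RR/m\ZZ$, $x$ and $y$. It is the symplectization of $\ker\zeta_m$, and the final pair is the contact mapping torus of a translation in $\varphi$. For $m \ge 2$, the structure $\ker \zeta_m$ is not strongly fillable \cite{El}, whereas $\ker\zeta_1$ is Weinstein fillable. As in the proof of Proposition \ref{prop:high}, their symplectizations cannot be exact symplectomorphic.
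\end{remark}

This example shows that the methods of this paper do not separate the forms $\omega_{\zeta_m}$ from each other. We nevertheless expect the following.

\begin{conjecture}
The lcs forms $\omega_{\zeta_m}$, $m \ge 1$, on $T^4$ are pairwise not homotopic.
\end{conjecture}

\section{Nonexact deformations}

If the lcs forms are not exact, the areas of closed surfaces in the cover can vary, and Lemma \ref{lem:moser} fails. Recall that a slowly parametrized path of contact forms defines a symplectic cobordism \cite{EGH,Bo}. We adapt this construction by spreading a path of lcs forms over many fundamental domains of the cover.

Assume that $b_1(X) = 1$ and that $X$ contains a closed, connected, cooriented, nonseparating hypersurface $Y$ with $H^2(Y;\RR) = 0$. Cutting along $Y$, we obtain an infinite cyclic cover $\widehat X$ with two ends. Let $T$ be a generator of the deck group. We call positive the end towards which $T$ moves points. Every $\omega \in \LL(X)$ gives a symplectic form $\Omega = e^f\omega$ on $\widehat X$, unique up to a positive constant. It satisfies $T^*\Omega = e^c\Omega$ for some $c \in \RR$.

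A \emph{slice} of $\omega$ is a closed connected hypersurface that separates the ends of $\widehat X$, together with a transverse Liouville vector field for $\Omega$, defined near it and pointing towards the positive end. A slice inherits a contact structure.

\begin{proposition} \label{prop:cob}
Let $X$ be as above, and let $\omega_0$ and $\omega_1$ be homotopic lcs forms. Then $\widehat X$ carries a symplectic form that equals $\Omega_0$ near the negative end and a positive multiple of $\Omega_1$ near the positive end. In particular, there is a strong symplectic cobordism from any slice of $\omega_0$ to any slice of $\omega_1$.
\end{proposition}

\begin{proof}
A homotopy gives a continuous family of symplectic forms $\Omega_t$ on $\widehat X$, with $T^*\Omega_t = e^{c_t}\Omega_t$. We make no assumption on the sign of $c_t$. Let $U$ be a tubular neighborhood of a lift of $Y$. Since $H^2(Y;\RR) = 0$, Hodge theory on $Y$ and the homotopy formula provide a continuous family of primitives $\nu_t$ of $\Omega_t$ on $U$. Let $\chi$ be a function equal to $0$ below $U$ and to $1$ above $U$, with $d\chi$ compactly supported in $U$. Writing $T_* = (T^{-1})^*$, set
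$$
A_t = \chi\Omega_t + d\chi \wedge \nu_t , \qquad B_t = A_t - e^{c_t} T_* A_t .
$$
These forms are closed. The supports of the forms $B_t$ lie in a fixed compact set, and the locally finite sum
\begin{equation} \label{eq:sum}
\sum_{k \in \ZZ} e^{kc_t} T_*^k B_t
\end{equation}
telescopes to $\Omega_t$.

For a large integer $q$, let $t_k = \min(1,\max(0,k/q))$. Define $a_k > 0$, for $k \in \ZZ$, by $a_0 = 1$ and $a_{k+1} = e^{c_{t_k}} a_k$. Consider the closed form
$$
\Omega' = \sum_{k \in \ZZ} a_k T_*^k B_{t_k} .
$$
By (\ref{eq:sum}), it has the required behavior near both ends. Let $D$ be a compact fundamental domain. There is an integer $L$, independent of $j$ and $q$, such that
$$
a_j^{-1} (T^j)^*\Omega' - \Omega_{t_j} = \sum_{|i| \le L} T_*^i \Big( \frac{a_{j+i}}{a_j} B_{t_{j+i}} - e^{ic_{t_j}} B_{t_j} \Big) \qquad \textrm{on } D .
$$
We have $|t_{j+i} - t_j| \le L/q$, and $c_t$ and $B_t$ are uniformly continuous in $t$. Hence the right-hand side tends to $0$ as $q \to \infty$, uniformly in $j$. The forms $\Omega_t$ are uniformly nondegenerate on $D$, so $\Omega'$ is symplectic for large $q$.

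Finally, the translates of a slice are slices with the same contact structure. Move a slice of $\omega_0$ far towards the negative end and a slice of $\omega_1$ far towards the positive end. The region between them, with the form $\Omega'$, is the desired cobordism.
\end{proof}

We apply this to blow-ups. Let $(M,\ker\alpha)$ be a contact manifold of dimension $2n-1 \ge 3$, and let $B \subset M$ be a small ball. By Borman, Eliashberg and Murphy \cite{BEM}, there is an overtwisted contact form $\alpha'$ that agrees with $\alpha$ on $B$ and is homotopic to it, relative to $B$, through almost contact structures.

Blow up $([0,1] \times M, d(e^r\alpha))$ symplectically along $k \ge 0$ small disjoint balls in the interior of $[0,1] \times B$. Multiply the resulting form by $e^{-f}$, where $f$ is a smooth function equal to $r$ near the boundary, and glue the two boundary components. This gives an lcs form $\omega_{\alpha,k}$ on
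$$
X_k = (S^1 \times M) \, \# \, k\, \overline{\mathbb{CP}}{}^n .
$$
It is not exact if $k \ge 1$. With the same balls and the same function $f$, we obtain $\omega_{\alpha',k}$.

\begin{proposition} \label{prop:blowup}
Suppose that $(M,\ker\alpha)$ is strongly fillable and that $b_1(M) = b_2(M) = 0$, as is the case for the standard sphere. Then, for every $k \ge 0$, the lcs forms $\omega_{\alpha,k}$ and $\omega_{\alpha',k}$ are formally homotopic but not homotopic. More generally, no lcs form homotopic to $\omega_{\alpha,k}$ has an overtwisted slice.
\end{proposition}

\begin{proof}
The formal homotopy from $\omega_\alpha$ to $\omega_{\alpha'}$ is constant on $S^1 \times B$, so it survives the blow-up. Proposition \ref{prop:cob} applies to $X_k$ with $Y = \{ 0 \} \times M$. A lift of $Y$ is a slice of both forms, with contact structures $\ker\alpha$ and $\ker\alpha'$ respectively.

Consider a slice of a form homotopic to $\omega_{\alpha,k}$. Attaching the cobordism of Proposition \ref{prop:cob} to a filling of $\ker\alpha$, we obtain a strong filling of this slice. But overtwisted contact manifolds have no strong fillings. This is due to Gromov and Eliashberg in dimension $3$, and it holds in all dimensions by Schmaltz, Suhr and Zehmisch \cite{SSZ}.
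\end{proof}

\section*{Appendix: proof of Lemma \ref{lem:deck}}

We count holomorphic cylinders in a free homotopy class that contains only simple orbits, as in \cite{Bo}. Since these orbits all have the same action, neither gluing nor virtual techniques are needed.

Denote the contact form on $N$ by $\alpha$, and the given orbits by $\gamma_j = z^j\gamma_0$, $j \in \ZZ/m$. Closed Reeb orbits project to closed geodesics of $\Sigma$. Hence they are noncontractible and hyperbolic, and in particular nondegenerate. A free homotopy class in $\Sigma$ contains at most one closed geodesic. Hence the only orbits freely homotopic to $\gamma_0$ are the $\gamma_j$, which are simple and have equal action. Finally, $c_1(\ker\alpha) = 0$, because $\ker\alpha$ contains the vector field tangent to the fibers.

Let $g_t$ be a Hamiltonian isotopy from $\id$ to $\hat z^k$, generated by $H_t$, and suppose that $m$ does not divide $k$. We first cut off this isotopy near the negative end. Let $b$ be the minimum of $r$ on the compact set $\bigcup_t g_t(\{ r = 0 \})$. Since $g_t$ respects the ends, it maps $\{ r \ge 0 \}$ into $\{ r \ge b \}$. Let $\chi(r)$ be a function equal to $0$ for $r \le b-2$ and to $1$ for $r \ge b-1$. The Hamiltonian vector field of $\chi H_t$ is complete. Indeed, a trajectory escaping to infinity in finite time would eventually stay in $\{ r > b-1 \}$, where it would be a trajectory of the isotopy $g_t$. Its time-one map is a symplectomorphism $g$ that equals the identity for $r \le b-2$ and equals $\hat z^k$ for $r \ge 0$.

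Let $J_0$ be a compatible almost complex structure on $SN$ that is invariant under translations and under $\hat z$, preserves $\ker\alpha$, and sends $\frac{\partial}{\partial r}$ to the Reeb field. Then $J_1 = g^*J_0$ is compatible with $d(e^r\alpha)$, and it agrees with $J_0$ outside $\{ |r| < L \}$ for some $L$. Join $J_0$ to $J_1$ by a path $J_t$ with the same two properties. Let $\mathcal{M}$ be the space of pairs $(t,u)$, where $t \in [0,1]$ and $u$ is an unparametrized $J_t$-holomorphic cylinder with one positive end and one negative end, both asymptotic to $\gamma_0$.

By Stokes' theorem, a $J_0$-holomorphic cylinder $u$ between $\gamma_i$ and $\gamma_j$ satisfies $\int u^*d\alpha = 0$. It is therefore a trivial cylinder, and $i = j$. It follows that $\mathcal{M}$ has exactly one point with $t = 0$. This trivial cylinder is regular \cite[Appendix]{Bo}. If $(1,u) \in \mathcal{M}$, then $g \circ u$ is a $J_0$-holomorphic cylinder between $\gamma_0$ and $\gamma_k \neq \gamma_0$. Hence $\mathcal{M}$ has no point with $t = 1$.

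Every cylinder in $\mathcal{M}$ has index $0$, because its two asymptotics coincide and $c_1 = 0$. It is not multiply covered, because $\gamma_0$ is simple. Its injective points are then dense, and some of them are mapped to $\{ |r| < L \}$, where $J_t$ can be perturbed freely. By the transversality theorem for somewhere injective curves \cite[Lecture 7]{We}, a generic path $J_t$ with the given endpoints makes $\mathcal{M}$ a $1$-manifold, whose boundary consists of its points with $t \in \{ 0,1 \}$.

It remains to show that $\mathcal{M}$ is compact. The energy is bounded in terms of the action of $\gamma_0$. By \cite{BEHWZ}, any sequence in $\mathcal{M}$ has a subsequence that converges to a stable holomorphic building. The domain of this building is obtained from the cylinder by pinching disjoint circles. If one of these circles bounded a disk, an innermost such disk would give a nonconstant holomorphic sphere or a finite energy plane. The former is excluded by exactness, and the latter by the absence of contractible orbits. Thus all the circles are parallel to the ends, and their images are homotopic to $\gamma_0$. They cannot give nodes, so the building is a chain of cylinders between orbits $\gamma_j$. Any level above or below the main level is $J_0$-holomorphic and hence trivial, which stability forbids. The limit therefore lies in $\mathcal{M}$.

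We have obtained a compact $1$-manifold with exactly one boundary point. This is impossible, and Lemma \ref{lem:deck} follows.

\end{document}
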